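\documentclass[a4paper,12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Weak disorder in the contact process]{Arbitrarily weak disorder shifts the critical rate of the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the contact process on~$\Z^d$, $d\ge1$, in which each edge independently has infection rate~$\sigma$ with probability~$\rho$, and rate~$\lambda$ otherwise. Let~$\lambda_c(\sigma)$ be the critical value of~$\lambda$, and~$\lambda_*$ the critical rate of the homogeneous process. For every~$\rho\in(0,1)$, we prove that~$\lambda_c(\sigma)<\lambda_*$ if~$\sigma>\lambda_*$ and that~$\lambda_c(\sigma)>\lambda_*$ if~$\sigma<\lambda_*$. For~$d\ge2$ the shift has size~$|\sigma-\lambda_*|^{1+o(1)}$. It follows that every bounded, non-constant i.i.d.\ family of edge weights produces a Griffiths phase. One of our tools is an Aizenman--Grimmett inequality for the contact process on graphs of bounded degree. On these graphs it also answers a continuity question of Szab\'o and Valesin.
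\end{abstract}

\subjclass[2020]{60K35, 60K37, 82B43}
\keywords{Contact process, Random environment, Critical parameter, Griffiths phase}

\maketitle

\section{Introduction}

This paper is about the response of the critical rate of the contact process to inhomogeneities. Let the edges of a graph be of two kinds: the infection crosses those of a set~$E''$ at rate~$\sigma$, and the others at rate~$\lambda$. To each~$\sigma$ there corresponds a critical value~$\lambda_c(\sigma)$ of~$\lambda$. When does this value really depend on~$\sigma$, and by how much?

In space-time, each edge of~$E''$ becomes an infinite column. Szab\'o and Valesin~\cite{SV} considered finitely many such columns in oriented and unoriented percolation on ladder graphs, and proved that the critical curve is continuous. De Lima and Sanna~\cite{LS} allowed infinitely many well separated columns. For the contact process on a general graph, even continuity was left open in~\cite{SV}. On homogeneous graphs, a small set of defects does not move the critical rate: see~\cite{J} for finitely many edges, and~\cite{MSS} for sufficiently sparse sets of sites in~$\Z$.

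Here we let~$E''$ be an i.i.d.\ set of edges of~$\Z^d$ of any positive density. We show, in every dimension, that every strengthening of these edges lowers the critical rate and every weakening raises it. The difficulty is that there are arbitrarily large regions without defects, and they persist for all time. When the defects are weak, these regions hold the infection for a time exponential in their volume. When the defects are strong and~$d=1$, they are barriers that cannot be avoided.

The closest earlier result is that of Duminil-Copin, Hil\'ario, Kozma and Sidoravicius~\cite{DHKS}, who proved that strengthening random columns lowers the threshold of unoriented percolation on~$\Z^2$. Like them, we compare a region without large gaps to a homogeneous near-critical model. They then use planar near-critical theory, and name the lack of such a theory as the obstacle in higher dimensions. For recent planar results see~\cite{BSSS}, and~\cite{LV}, where oriented percolation with random strong layers transversal to time is shown to percolate when the other layers are critical.

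Criteria for survival and extinction of the contact process in a random environment were given in~\cite{BDS,L92,K}. As far as we know, they do not separate~$\lambda_c(\sigma)$ from the homogeneous critical rate when the defects are rare and mild. The usual tool for such inequalities is the method of Aizenman and Grimmett~\cite{AG}. Andjel and Rolla~\cite{AR} point out that it usually breaks down for the contact process; see also~\cite{LUV} for oriented percolation.

\subsection{Formal description of model and results}
Let~$G=(V,E)$ be a graph of bounded degree and let~$E''\subseteq E$. We call the edges of~$E''$ \emph{special}. We use the graphical construction (see~\cite{L99}). Each time line~$\{x\}\times[0,\infty)$ carries recovery marks at rate~1. Arrows from~$x$ to a neighbor~$y$ occur at rate~$\sigma$ if~$\{x,y\}$ is special, and at rate~$\lambda$ otherwise. An \emph{infection path} moves forward in time, may follow arrows, and avoids recovery marks. The process \emph{dies out} if almost surely there is no infinite infection path, and \emph{survives} otherwise. We set
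\[
\lambda_c(\sigma):=\sup\{\lambda\ge0:\text{ the process with rates }(\lambda,\sigma)\text{ dies out}\},
\]
with~$\sup\varnothing=0$. This is a non-increasing function with values in~$[0,\infty]$.

First take~$G=\Z^d$, and let each edge be special independently with probability~$\rho\in(0,1)$. We write~$\mathbf P$ for the law of this environment, and~$\P$ for the law of the graphical construction in a given environment. By ergodicity, $\lambda_c(\sigma)$ is~$\mathbf P$-almost surely constant. Let~$\lambda_*$ be the critical rate of the homogeneous process on~$\Z^d$.

\begin{thm}\label{thm:up}
For all~$d\ge1$, $\rho\in(0,1)$ and~$\sigma>\lambda_*$, we have~$\lambda_c(\sigma)<\lambda_*$.
\end{thm}

\begin{thm}\label{thm:down}
For all~$d\ge1$, $\rho\in(0,1)$ and~$0\le\sigma<\lambda_*$, we have~$\lambda_c(\sigma)>\lambda_*$.
\end{thm}

\begin{thm}\label{thm:exp}
For all~$d\ge2$ and~$\rho\in(0,1)$,
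\[
|\lambda_c(\sigma)-\lambda_*|=|\sigma-\lambda_*|^{1+o(1)}\qquad\text{as }\sigma\to\lambda_*.
\]
\end{thm}

Now let~$G$ be general and~$E''$ deterministic. A set of edges is \emph{$r$-dense} if every vertex is within graph distance~$r$ of an endpoint of one of them. It is \emph{dense} if it is~$r$-dense for some~$r$.

\begin{thm}\label{thm:general}
Let~$G$ have bounded degree. If~$E\setminus E''$ is dense, then~$\lambda_c:(0,\infty)\to[0,\infty]$ is continuous. If~$E''$ is dense, then this function is strictly decreasing where it is positive and finite.
\end{thm}

The first statement applies when~$G$ is infinite and connected and~$E''$ is finite. For bounded degree, it answers the continuity question in~\cite[Section~1.2]{SV}.

We use three known facts about the homogeneous process on~$\Z^d$.
\begin{itemize}
\item[(F1)] At rate~$\lambda_*$ it dies out~\cite{BG90}.
\item[(F2)] There is~$c>0$ such that, for small~$\eta>0$, the process with rate~$\lambda_*+\eta$ survives from one site with probability at least~$c\eta$~\cite{BG91,AJ}.
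\item[(F3)] Let~$d=1$ and the rate be~$\lambda_*$. There is~$c_0\in(0,1/2)$ such that for all large~$t$ there is an integer~$w\in[c_0t^{2/5},t^{1-c_0}]$ with the following property. The probability that an infection path crosses~$[0,w]\times[0,t]$ from left to right, and the probability that one crosses it from bottom to top, both lie in~$[c_0,1-c_0]$.
\end{itemize}
Fact (F3) is the box-crossing property and width estimate of~\cite{DTT}. That paper gives the proofs for oriented percolation and states that its results extend to the contact process. We need (F3) only for the case~$d=1$ of Theorems~\ref{thm:up} and~\ref{thm:down}.

Section~\ref{s:lemmas} contains three lemmas and the proof of Theorem~\ref{thm:general}. Theorem~\ref{thm:up} is proved in Section~\ref{s:up}, and Theorems~\ref{thm:down} and~\ref{thm:exp} in Section~\ref{s:down}.

\subsection{Discussion on the Griffiths phase}
Give each edge~$e$ of~$\Z^d$ the rate~$\lambda w_e$, where the weights~$w_e\ge0$ are i.i.d., bounded and not constant. Let~$w_-<w_+$ be the endpoints of their support, and~$\hat\lambda_c$ the critical value of~$\lambda$.

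\begin{cor}\label{cor:griffiths}
For all~$d\ge1$ we have~$\hat\lambda_c>\lambda_*/w_+$. If~$w_->0$, then also~$\hat\lambda_c<\lambda_*/w_-$.
\end{cor}
\begin{proof}
Fix~$w\in(w_-,w_+)$. For the first inequality, call~$e$ special if~$w_e\le w$, and fix~$\sigma\in(\lambda_*w/w_+,\lambda_*)$. For~$\lambda$ slightly above~$\lambda_*/w_+$, special edges have rate at most~$\sigma$. The others have rate at most~$\lambda w_+$, which is below~$\lambda_c(\sigma)$ by Theorem~\ref{thm:down}. For the second inequality, call~$e$ special if~$w_e\ge w$ and use Theorem~\ref{thm:up} in the same way.
\end{proof}

For~$\lambda\in(\lambda_*/w_+,\hat\lambda_c)$ the process dies out, yet the probability of survival until time~$t$, averaged over the environment, is at least a negative power of~$t$. The reason is well known. A box of volume~$C\log t$ has uniformly supercritical rates with polynomially small probability, and such a box holds the infection until time~$t$~\cite{DS,M}. This interval is the \emph{Griffiths phase} of the physics literature~\cite{Vo,D24}, and Corollary~\ref{cor:griffiths} says that it is never empty. With weights in~$\{0,1\}$, the corollary shows that the critical rate on the infinite cluster of bond percolation on~$\Z^d$ is strictly larger than~$\lambda_*$, however small the density of deleted edges.

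\section{Comparison lemmas}\label{s:lemmas}

The first lemma lets us trade~$\lambda$ for~$\sigma$. A local modification in the style of~\cite{AG} is problematic in continuous time, since a path may move too fast to leave room for a detour. We show that on average it does not, using invariance under a change of the time unit.

Fix~$o\in V$, $Z\subseteq V$ and~$h\in(0,1]$. As in~\cite{BG91}, we add \emph{ghost marks}, here at rate~$h$ on the time lines of the vertices of~$Z$. An infection path from~$(o,0)$ to a ghost mark is \emph{successful}. Let~$\Theta(\lambda,\sigma)$ be the probability that there is a successful path.

\begin{lemma}\label{lem:AG}
Given~$\Delta\ge2$ and~$0<\lambda_0<\lambda_1$, there is~$C$ such that the following holds for all~$r\ge2$, with~$K=r^{Cr}$. Suppose that~$G$ has degrees at most~$\Delta$ and that~$E''$ is~$r$-dense. If~$u\ge0$ and both~$(\lambda,\sigma)$ and~$(\lambda-u,\sigma+Ku)$ lie in~$[\lambda_0,\lambda_1]^2$, then
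\begin{equation}\label{eq:AG}
\Theta(\lambda,\sigma)\le\Theta(\lambda-u,\sigma+Ku).
\end{equation}
In particular, survival at~$(\lambda,\sigma)$ implies survival at~$(\lambda-u,\sigma+Ku)$.
\end{lemma}

\begin{proof}
The last assertion follows from~\eqref{eq:AG} by taking~$Z=V$ and~$h\downarrow0$.

For each vertex~$x$, fix a self-avoiding path~$x=x_0,\dots,x_k$ with~$1\le k\le r+1$ whose last edge~$e(x)$ is special. The subgraphs induced by finite unions of these paths exhaust~$G$, and special edges are~$r$-dense in each of them. So we may assume that~$G$ is finite. It suffices to prove~$\partial_\lambda\Theta\le K\partial_\sigma\Theta$.

When there is a successful path, call a space-time point, an arrow or a ghost mark \emph{pivotal} if all successful paths use it. Let~$J$ be the expected total length of the set of pivotal points. Let~$N_e$ be the expected number of pivotal arrows on the edge~$e$, and~$N_g$ the expected number of pivotal ghost marks. Russo's formula for Poisson processes~\cite[Chapter~19]{LP} gives
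\[
\lambda\partial_\lambda\Theta=\sum_{e\notin E''}N_e,\qquad \sigma\partial_\sigma\Theta=\sum_{e\in E''}N_e,\qquad h\partial_h\Theta=N_g,
\]
and shows that the derivative in the recovery rate is~$-J$. (Apply the formula up to a finite time and pass to the limit. The extinction time on~$G$ has exponential tails, locally uniformly in the rates.) Multiplying all rates by a common factor does not change~$\Theta$. Hence
\begin{equation}\label{eq:scaling}
N_g+\sum_{e\in E}N_e=J.
\end{equation}

The pivotal points form finitely many vertical intervals. At the upper end~$(x,t)$ of a maximal interval there is a ghost mark or an arrow leaving~$x$. Indeed, otherwise all successful paths would stay at~$x$ a little longer. By~\eqref{eq:scaling}, the expected number of intervals for which this mark is pivotal is at most~$J$. If the mark is not pivotal, then~$(x,t)$ is pivotal in the configuration with the mark deleted. By the Mecke formula~\cite[Chapter~4]{LP}, the expected number of such marks is at most~$(\Delta\lambda_1+1)J$. Thus the expected number of intervals is at most~$(\Delta\lambda_1+2)J$. Put~$\tau=1/(2\Delta\lambda_1+4)$ and discard the top length~$\tau$ of each interval. We obtain
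\begin{equation}\label{eq:slack}
\sum_x\int_0^\infty\P(S_{x,t})\,dt\ge J/2,
\end{equation}
where~$S_{x,t}$ is the event that all points of~$\{x\}\times[t,t+\tau]$ are pivotal.

Fix~$x,t$ and let~$Q=\{x_0,\dots,x_k\}\times(t,t+\tau)$. Resample independently all marks and arrows touching~$Q$. With probability at least~$c^k/(5k)!$, where~$c=c(\Delta,\lambda_0,\lambda_1)>0$, the new ones are exactly the following, in this order:
\begin{itemize}
\item recoveries at~$x_1,\dots,x_k$;
\item for~$i=1,\dots,k$, an arrow~$x_{i-1}\to x_i$ followed by a recovery at~$x_{i-1}$;
\item for~$i=k,\dots,1$, an arrow~$x_i\to x_{i-1}$ followed by a recovery at~$x_i$.
\end{itemize}
Suppose that this happens and that the old configuration was in~$S_{x,t}$. An old successful path gives a new one when its stay at~$x$ is replaced by the excursion to~$x_k$ and back. A new successful path must meet~$Q$, since otherwise it would be an old one avoiding the pivotal interval. It cannot enter, leave or end in~$Q$ during~$(t,t+\tau)$, so it follows the whole excursion. Thus there is a pivotal arrow on~$e(x)$ during~$(t,t+\tau)$. Integrating over~$t$,
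\[
\tau N_{e(x)}\ge \frac{c^k}{(5k)!}\int_0^\infty\P(S_{x,t})\,dt .
\]
Each edge equals~$e(x)$ for at most~$2\Delta^{r+1}$ vertices~$x$. By~\eqref{eq:slack}, $J\le r^{Cr}\sigma\partial_\sigma\Theta$. Since~$\lambda\partial_\lambda\Theta\le J$ by~\eqref{eq:scaling}, the lemma follows after increasing~$C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let~$E\setminus E''$ be dense. A discontinuity at~$\sigma$ would give~$0<\lambda<\lambda'$ such that, for all small~$u>0$, there is survival at~$(\lambda,\sigma+u)$ and extinction at~$(\lambda',\sigma-u)$. But Lemma~\ref{lem:AG}, with the two kinds of edges exchanged, gives survival at~$(\lambda+2Ku,\sigma-u)$. This is a contradiction.

Let~$E''$ be dense and~$\lambda=\lambda_c(\sigma)\in(0,\infty)$. For small~$u>0$, survival at~$(\lambda+u,\sigma)$ gives~$\lambda_c(\sigma+2Ku)\le\lambda-u$.
\end{proof}

\emph{From now on we work on~$\Z^d$.} By monotonicity we may assume that~$\lambda$ and~$\sigma$ lie in~$[\lambda_*/2,\lambda_*+1]$. Constants~$c,C$ depend only on~$d$ and may change from line to line. We write~$\Lambda_k(x)=x+\{-k,\dots,k\}^d$ and~$\Lambda_k=\Lambda_k(0)$. Distances are in the supremum norm unless stated otherwise.

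In an interval of~$\Z$ of length~$L$, the gaps between special edges have length up to order~$\log L$. The constant~$K$ is then too large for our purposes, so for~$d=1$ we use another comparison.

Let~$H(x,y,t)$ and~$V(x,y,t)$ be the probabilities that an infection path inside~$[x,y]\times[0,t]$ crosses it from left to right and from bottom to top, respectively. Define~$H_0$ like~$H$, with the path required to start at~$(x,0)$. Then
\begin{equation}\label{eq:H0}
H_0(x,y,t)\ge\frac{H(x,y,t)}{e(t+1)},\qquad H_0(x,z,t+t')\ge H_0(x,y,t)H_0(y,z,t')
\end{equation}
for~$x<y<z$. For the first bound, fix the unit time interval in which the crossing starts, forbid recoveries at~$x$ in it, and use Harris' inequality. The second bound is the strong Markov property.

For the homogeneous critical process, (F3) and independence of disjoint boxes give, for large~$t$ and~$r$ and all~$L\ge1$,
\begin{equation}\label{eq:crit}
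H(0,L,t)+1-V(0,L,t)\le C\exp(-cL/t^{1-c_0}),\qquad H_0(0,r,r^3)\ge cr^{-3}.
\end{equation}

\begin{lemma}\label{lem:edge}
Let~$d=1$, $\lambda=\lambda_*$ and~$r$ be large. Suppose that any~$r$ consecutive edges include a special one. Let~$R_t$ be the rightmost infected site at time~$t\ge2r^3$, starting from~$(-\infty,0]$. Then
\[
\operatorname{sign}(\sigma-\lambda_*)\,\E R_t\ge c|\sigma-\lambda_*|r^{-6}t-Ct^{1-c_0}.
\]
\end{lemma}

\begin{proof}
Let~$M_t^A$ be the rightmost infected site of the homogeneous critical process started from~$A$, and put~$\psi_t(A)=\E M^A_t$. By~\eqref{eq:crit}, $|\psi_t((-\infty,0])|\le Ct^{1-c_0}$. We recall an inequality of Durrett~\cite{D80}. If~$A\subseteq(-\infty,x]$ and~$\psi_t(A)$ is finite, then
\begin{equation}\label{eq:durrett}
\psi_t(A\cup\{x+1\})-\psi_t(A)=\E(M_t^{\{x+1\}}-M_t^A)^+\ge\E(M_t^{\{x+1\}}-M_t^{(-\infty,x]})^+=1.
\end{equation}
The last equality holds by translation invariance.

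Let~$\zeta$ start from~$(-\infty,0]$ and evolve as the homogeneous critical process, with one change. When the edge to the right of~$X_u=\max\zeta_u$ is special, the site~$X_u+1$ is infected at rate~$\sigma$. In the natural coupling, $X_t\le R_t$ if~$\sigma>\lambda_*$ and~$X_t\ge R_t$ if~$\sigma<\lambda_*$. The generator of~$\zeta$ is a bounded perturbation of the critical one. By Duhamel's formula, $\E X_t-\psi_t((-\infty,0])$ equals
\[
(\sigma-\lambda_*)\int_0^t\E\Big[\psi_{t-u}(\zeta_u\cup\{X_u+1\})-\psi_{t-u}(\zeta_u);\ \{X_u,X_u+1\}\in E''\Big]du .
\]
To justify this for the unbounded function~$\max$, truncate it. All the maxima involved are bounded above by a Poisson variable plus one, and below by the rightmost non-positive site with no recovery before time~$t$.

By~\eqref{eq:durrett}, it remains to show that the expected time during which~$\{X_u,X_u+1\}$ is special is at least~$cr^{-6}t$. At any given time, let~$y\ge X_u$ be the first site with~$\{y,y+1\}$ special. The edges between~$X_u$ and~$y$ have rate~$\lambda_*$, and~$X$ increases by unit steps. By~\eqref{eq:crit}, $X$ visits~$y$ within time~$r^3$ with conditional probability at least~$cr^{-3}$. It then stays there for one unit of time with probability at least~$c$. Summing over disjoint time intervals of length~$r^3+1$ completes the proof.
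\end{proof}

The last lemma serves in two inductions over scales.

\begin{lemma}\label{lem:cover}
Let~$\gamma\ge2$ be an integer, $B=\gamma^3d$, and let~$L$ be large in terms of~$\gamma$ and~$d$. Put~$L'=L^\gamma$. Suppose that each site is declared bad or not according to the environment within distance~$2L$ of it, and is bad with probability at most~$L^{-B}$. Then, with probability at least~$1-(L')^{-B}$, the bad sites of~$\Lambda_{2L'}$ are covered by~$2\gamma$ boxes of radius~$4L$.
\end{lemma}

\begin{proof}
Otherwise~$\Lambda_{2L'}$ contains~$2\gamma+1$ bad sites at mutual distances larger than~$4L$. By independence, and since~$\gamma d\le B/2$, this has probability at most~$(5^dL^{-B/2})^{2\gamma+1}\le L^{-\gamma B}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:up}}\label{s:up}

\subsection{The case $d\ge2$}
Here the theorem follows from a quantitative statement.

\begin{claim}\label{cl:up}
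Let~$d\ge2$, $\rho\in(0,1)$ and~$\kappa>0$. For all small~$\epsilon>0$, the process with~$\lambda=\lambda_*-\epsilon^{1+\kappa}$ and~$\sigma=\lambda_*+\epsilon$ survives in almost every environment.
\end{claim}

The main step is to show that the homogeneous process with rate~$\lambda_*+\eta$ can be renormalized at a scale polynomial in~$1/\eta$. For the homogeneous process with rate~$\lambda$, let~$A_k$ be the event that the infection from~$(0,0)$ ever reaches distance~$k$. Put~$\theta_k=\theta_k(\lambda)=\P(A_k)$, so~$\theta_0=1$. Given~$s>0$, call~$n$ an \emph{$s$-record} if
\begin{equation}\label{eq:record}
(k+1)^s\theta_k\le(n+1)^s\theta_n\qquad\text{for all }0\le k\le n .
\end{equation}
Given~$n\ge8d$, let~$\ell=\lfloor n/(4d)\rfloor$. Regard~$\Z^2$ as a coordinate plane of~$\Z^d$, and for~$u\in\Z^2$ put
\[
B_u=\{x\in\Z^d:\|x-\ell u\|_2\le2d^2n\},\qquad \mathcal N_u=\Lambda_{3d^2n}(\ell u).
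\]
For~$U\subseteq\Z^2$, let~$G_U$ be the subgraph of~$\Z^d$ induced by~$\bigcup_{u\in U}\mathcal N_u$.

\begin{claim}\label{cl:renorm}
There are~$s,\delta\in(0,1/4]$ and~$n_0$, depending only on~$d\ge2$, with the following property. Let~$n\ge n_0$ be an~$s$-record at rate~$\lambda$. Let~$U\subseteq\Z^2$ be a random set such that~$\mathbf P(u_1,\dots,u_k\notin U)\le\delta^k$ whenever~$\mathcal N_{u_1},\dots,\mathcal N_{u_k}$ are disjoint. Then, with positive probability, $U$ is such that the homogeneous process with rate~$\lambda$ survives on~$G_U$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:up}]
Put
\begin{equation}\label{eq:param}
\eta=\epsilon^{1+\kappa},\qquad r=\lceil(\log(1/\epsilon))^{2/3}\rceil .
\end{equation}
The constant of Lemma~\ref{lem:AG} is then~$K=\epsilon^{-o(1)}$, so for small~$\epsilon$,
\begin{equation}\label{eq:budget}
(2K+1)\eta\le\epsilon .
\end{equation}
Call a box \emph{rich} if its special edges are~$r$-dense in it. In a box of radius larger than~$r$, each vertex is within graph distance~$r$ of at least~$r^2/2$ edges. Hence, for~$k>r$,
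\begin{equation}\label{eq:rich}
\mathbf P(\Lambda_k\text{ is not rich})\le(2k+1)^d(1-\rho)^{r^2/2}.
\end{equation}
If~$k$ is bounded by a fixed power of~$1/\epsilon$, this tends to zero faster than any power of~$\epsilon$.

Work at rate~$\lambda_*+\eta$, and let~$n$ maximize~$(k+1)^s\theta_k$ over~$0\le k\le\eta^{-2/s}$. Then~$n$ is an~$s$-record. By (F2), $\theta_k\ge c\eta$ for all~$k$, so~$(n+1)^s\ge c/\eta$. Thus~$n\ge\max(n_0,r)$ for small~$\epsilon$. By~\eqref{eq:rich}, Claim~\ref{cl:renorm} applies to~$U=\{u:\mathcal N_u\text{ is rich}\}$.

So with positive probability there is survival on~$G_U$ at~$(\lambda_*+\eta,\lambda_*+\eta)$. Special edges are~$r$-dense in~$G_U$. Lemma~\ref{lem:AG} with~$u=2\eta$, together with~\eqref{eq:budget}, gives survival on~$G_U$ at~$(\lambda_*-\eta,\lambda_*+\epsilon)$. Survival on~$\Z^d$ follows, and by ergodicity it holds in almost every environment.
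\end{proof}

For~$1\le i\le\ell$, the \emph{$i$-th level} of~$u$ is the set of sites at distance~$i$ from~$B_u$. For neighbors~$u,v\in\Z^2$, say that a set~$W$ of sites \emph{fails at}~$(u,v)$ if it meets every level of~$u$ and does not meet~$B_v$. The levels and~$B_v$ are contained in~$\mathcal N_u$.

We bound the probability of failure whatever happens outside~$\mathcal N_u$. An \emph{assisted process} is a homogeneous contact process on~$\mathcal N_u$ in which additional sites may be infected at time zero and just after each mark or arrow. These sites are chosen by a rule that depends only on the past.

\begin{claim}\label{cl:glue}
For each~$\delta\in(0,1)$ there are~$s\in(0,1/4]$ and~$n_0$, depending only on~$\delta$ and~$d$, such that the following holds when~$n\ge n_0$ is an~$s$-record. For every assisted process, the set of sites that are ever infected fails at~$(u,v)$ with probability at most~$\delta$.
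\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:renorm}]
We choose~$\delta$ below, and take~$s,n_0$ from Claim~\ref{cl:glue}. Record the state of a process as~$(\xi,W)$, where~$\xi$ is the infected set and~$W\supseteq\xi$ is the set of sites infected so far. For a state in~$\mathcal N_u$, let~$\Phi_{uv}(\xi,W)$ be the supremum, over assisted processes started from that state, of the probability that the limiting set~$W_\infty$ fails at~$(u,v)$. This function has four properties.
\begin{itemize}
\item It does not increase when sites are infected, since a rule may infect them at once.
\item It is superharmonic for the unassisted process on~$\mathcal N_u$. Indeed, a rule may wait for the first mark or arrow and then continue almost optimally.
\item It equals~1 if~$\xi=\varnothing$ and~$W$ fails at~$(u,v)$, since a rule may do nothing.
\item $\Phi_{uv}(A,A)\le\delta$ for all~$A$, by Claim~\ref{cl:glue}.
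\end{itemize}

Fix~$U$, and run the process~$(\xi_t,W_t)$ on~$G_U$ from a finite set. Take pairs of neighbors~$(u_j,v_j)$, $1\le j\le k$, with~$u_j\in U$ and the boxes~$\mathcal N_{u_j}$ disjoint. Then
\[
\prod_{j=1}^k\Phi_{u_jv_j}(\xi_t\cap \mathcal N_{u_j},W_t\cap \mathcal N_{u_j})
\]
is a supermartingale. Indeed, each transition changes at most one factor. The marks and arrows inside a box give a non-positive drift, and an arrow entering a box cannot increase its factor. It follows that
\begin{equation}\label{eq:product}
\P(\text{the infection disappears and }W_\infty\text{ fails at all }(u_j,v_j))\le\delta^k .
\end{equation}

Now let~$U$ be random. If~$0\in U$, start the process from~$\mathcal N_0$. Suppose that the infection disappears. Then~$\mathcal R=\{u:W_\infty\cap B_u\neq\varnothing\}$ is finite and contains~$0$. So there is a dual circuit around~$0$, each edge of which separates an inner vertex~$u\in\mathcal R$ from an outer vertex~$v\notin\mathcal R$. The set~$W_\infty$ is connected and contains~$\mathcal N_0$, so it is too large to lie within distance~$\ell$ of~$B_u$. Hence it meets all levels of~$u$, and fails at~$(u,v)$.

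From a given circuit of length~$j$ we can select~$k\ge cj$ such pairs with disjoint boxes~$\mathcal N_u$. Decompose according to which of the selected~$u$ belong to~$U$. By~\eqref{eq:product}, the circuit occurs with probability at most~$(2\delta)^k$. Therefore the probability that~$0\in U$ and the infection persists forever is at least
\[
1-\delta-\sum_{j\ge4}j4^j(2\delta)^{cj}.
\]
This is positive if~$\delta$ is small in terms of~$d$.
\end{proof}

In the next proof, a path that is already infected provides many attempts to go further. This idea comes from~\cite{MT,DKT}, and steering by faces is classical~\cite{BG90}. The role of~\eqref{eq:record} is to let us use attempts from all levels, although neighboring attempts are dependent.

\begin{proof}[Proof of Claim~\ref{cl:glue}]
\emph{Step 1: steering.} A \emph{face} is a set
\[
\{y\in\Lambda_n:\ \varsigma_jy_j=n\text{ and }\varsigma_iy_i\ge0\text{ for all }i\},\qquad 1\le j\le d,\quad\varsigma\in\{-1,1\}^d .
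\]
There are~$\nu=d2^d$ faces. They cover the boundary of~$\Lambda_n$, and the symmetries of~$\Lambda_n$ permute them transitively.

For each~$x$ in a level of~$u$ there is a face~$F(x)$ with~$x+F(x)\subseteq B_v$. To see this, put~$z=\ell v-x$, and note that
\[
d^{3/2}n\le\|z\|_2\le2d^2n+(\sqrt d+1)\ell\le2d^2n+n/(2\sqrt d).
\]
Let~$j$ maximize~$|z_j|$, and choose~$\varsigma$ so that~$\varsigma_iz_i\ge0$ for all~$i$. For~$y$ in the corresponding face,
\[
\|z-y\|_2^2\le\|z\|_2^2-\frac{2n}{\sqrt d}\|z\|_2+dn^2\le\|z\|_2^2-\frac{n}{\sqrt d}\|z\|_2\le\Big(\|z\|_2-\frac n{2\sqrt d}\Big)^2\le(2d^2n)^2 .
\]

\emph{Step 2: a local event that predicts success.} Let~$M$ be a large integer and~$m=\lfloor n/M\rfloor$. Put~$\beta=1-M^{-s}$ and~$\alpha=(2\beta)^{1/\nu}$. Take~$s\le1/4$ so small that~$M^s\le2$ and~$\alpha\le\delta/4$. Since~$n+1\le M(m+1)$, \eqref{eq:record} gives
\begin{equation}\label{eq:flat}
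\theta_m-\theta_n\le\beta\theta_m,\qquad\theta_k\le2\Big(\frac{m+1}{k+1}\Big)^{1/4}\theta_m\quad\text{for }k\le m .
\end{equation}
Let~$D_F$ be the event that an infection path inside~$\Lambda_n$ goes from~$(0,0)$ to the face~$F$. Let~$\mathcal G$ be generated by the graphical construction inside~$\Lambda_m$, over all times.

By~\eqref{eq:flat} and Markov's inequality, with probability at least~$\theta_m/2$ the event~$A_m$ occurs and~$\P(A_n^c\mid\mathcal G)\le2\beta$. By Harris' inequality,
\[
\prod_F\P(D_F^c\mid\mathcal G)\le\P(A_n^c\mid\mathcal G),
\]
so in that case some face satisfies~$\P(D_F^c\mid\mathcal G)\le\alpha$. Fix a face~$F_0$, and put~$D=D_{F_0}$ and~$Y=A_m\cap\{\P(D^c\mid\mathcal G)\le\alpha\}$. Using symmetry, we get
\begin{equation}\label{eq:seed}
Y\in\mathcal G,\qquad \pi:=\P(Y)\ge\frac{\theta_m}{2\nu},\qquad\P(Y\setminus D)\le\alpha\pi .
\end{equation}

\emph{Step 3: one attempt from each level.} Fix~$T<\infty$. Let~$\tau_i$ be the first time at which the assisted process infects level~$i$, and let~$x_i$ be a site of that level infected at that time. If this does not happen by time~$T$, put~$\tau_i=T$ and let~$x_i$ be a fixed site of the level. Let~$\omega_i$ be the graphical construction in~$\Lambda_n(x_i)\times(\tau_i,\infty)$, translated to the origin and mapped by a symmetry that takes~$F(x_i)$ to~$F_0$.

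By the strong Markov property, $\omega_i$ has the law of the graphical construction in~$\Lambda_n$ and is independent of the past~$\mathcal F_{\tau_i}$. If all levels are infected by time~$T$ and some~$\omega_i$ lies in~$D$, then~$B_v$ is reached. As~$T$ is arbitrary, it suffices to prove
\begin{equation}\label{eq:goal}
\P(\omega_i\notin D\text{ for all }i)\le\delta .
\end{equation}

If~$2k<|i-j|$, then the restrictions of~$\omega_i$ and~$\omega_j$ to~$\Lambda_k$ are independent. Indeed, let~$f,g$ be bounded functions of these restrictions. The boxes~$\Lambda_k(x_i)$ and~$\Lambda_k(x_j)$ are disjoint, so conditioning on~$\mathcal F_{\tau_j}$ and then on~$\mathcal F_{\tau_i}$ gives
\[
\E[f(\omega_i)g(\omega_j);\tau_i\le\tau_j]=\E[f(\omega_i);\tau_i\le\tau_j]\,\E g=\P(\tau_i\le\tau_j)\,\E f\,\E g .
\]
Add to this the corresponding identity on~$\{\tau_j<\tau_i\}$.

\emph{Step 4: second moment.} Let~$X$ be the number of~$i$ with~$\omega_i\in Y$, so~$\E X=\ell\pi$. Indices with~$|i-j|>2m$ give independent events. For~$1\le|i-j|\le2m$, put~$k=\lfloor(|i-j|-1)/2\rfloor$. Since~$Y\subseteq A_k$, we have~$\P(\omega_i\in Y,\omega_j\in Y)\le\theta_k^2$. For~$i=j$ we use the bound~$\theta_0^2=1$. By~\eqref{eq:flat},
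\[
\operatorname{Var}X\le5\ell\sum_{k=0}^m\theta_k^2\le40\ell(m+1)\theta_m^2 .
\]
Let~$X'$ be the number of~$i$ with~$\omega_i\in Y\setminus D$. If no~$\omega_i$ lies in~$D$, then~$X=X'$. By~\eqref{eq:seed} and the inequalities of Chebyshev and Markov, the probability in~\eqref{eq:goal} is at most
\[
\P(X\le\ell\pi/2)+\P(X'\ge\ell\pi/2)\le640\nu^2\,\frac{m+1}{\ell}+2\alpha .
\]
For~$n\ge\max(M,8d)$ we have~$(m+1)/\ell\le16d/M$. So~\eqref{eq:goal} holds if~$M$ is large in terms of~$\delta$ and~$d$.
\end{proof}

\subsection{The case $d=1$}
Now bad regions have to be crossed. We use an induction over scales, in the spirit of~\cite{BDS,HSST}. Let~$\delta>0$ be a small constant, fixed below. Call a site~$x$ \emph{$(L,T)$-good} if each of these events has probability at least~$1-\delta$:
\begin{itemize}
\item $[x,x+L]\times[0,2T]$ is crossed from bottom to top;
\item $[x,x+2L]\times[0,T]$ is crossed from left to right;
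\item $[x,x+2L]\times[0,T]$ is crossed from right to left.
\end{itemize}

\begin{claim}\label{cl:1d}
If~$L$ is large, $1\le T\le e^L$ and~$\mathbf P(0\text{ is not }(L,T)\text{-good})\le L^{-64}$, then the process survives in almost every environment.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:up} for $d=1$]
Fix~$\sigma>\lambda_*$, and first take~$\lambda=\lambda_*$. For large~$L$, put
\begin{equation}\label{eq:1dparam}
r=\lceil(\log L)^2\rceil,\qquad t=L^{1+c_0/4},\qquad T=L^{1+c_0/2}.
\end{equation}
Except with probability~$2L(1-\rho)^r\le L^{-64}$, any~$r$ consecutive edges of~$[0,2L]$ include a special one. Fix such an environment. Declare all edges outside this interval special, which does not affect crossings of~$[0,2L]$.

By Lemma~\ref{lem:edge}, $\E R_t\ge c'r^{-6}t$, where~$c'>0$ depends on~$\sigma$. Also~$R_t$ is dominated by a Poisson variable of mean~$Ct$. So by the Cauchy--Schwarz inequality, $\E R_t\le2L+Ct\,\P(R_t\ge2L)^{1/2}$. Hence
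\[
H(0,2L,t)\ge\P(R_t\ge2L)\ge c''r^{-12}.
\]
There are~$\lfloor L^{c_0/4}\rfloor$ independent attempts before time~$T$, so~$H(0,2L,T)\to1$ as~$L\to\infty$. The same argument applies from right to left. By~\eqref{eq:crit} and monotonicity, $V(0,L,2T)\to1$, because~$T^{1-c_0}\le L^{1-c_0/2}$. These limits are uniform over the environments considered.

Fix~$L$ so large that all three probabilities exceed~$1-\delta/2$. They are continuous in~$\lambda$, and there are finitely many environments on~$[0,2L]$. Hence Claim~\ref{cl:1d} applies for some~$\lambda<\lambda_*$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:1d}]
Suppose that~$x,x+L,\dots,x+nL$ are~$(L,T)$-good, with~$n\ge2$. Put~$I_i=[x+iL,x+(i+1)L]$. We define oriented percolation on the sites~$(i,j)$ with~$0\le i\le n$, $j\ge0$ and~$i+j$ even. The bond from~$(i,j)$ to~$(i',j+1)$, where~$i'=i\pm1$, is open if
\begin{itemize}
\item $I_i\times[jT,(j+2)T]$ and~$I_{i'}\times[(j+1)T,(j+3)T]$ are crossed from bottom to top;
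\item $(I_i\cup I_{i'})\times[(j+1)T,(j+2)T]$ is crossed horizontally in the direction from~$I_i$ to~$I_{i'}$.
\end{itemize}
Infection paths on~$\Z$ that cross each other must meet, so open paths yield infection paths. Each bond is open with probability at least~$1-3\delta$, and the dependence has bounded range. By~\cite{LSS}, for small~$\delta$ the open bonds dominate independent percolation of density as close to~1 as we wish. We fix~$\delta$ so small that the standard contour argument~\cite[Section~10]{D84} gives
\begin{equation}\label{eq:strip}
V(x,x+(n+1)L,e^{cn}T)\ge1-Ce^{-cn},\qquad H(x+L,x+nL,CnT)\ge c,
\end{equation}
and the same bound from right to left.

Put~$L'=L^4$ and~$T'=e^{L^2}$. Suppose that the sites of~$\Lambda_{2L'}$ which are not~$(L,T)$-good are covered by eight boxes of radius~$4L$. We show that~$0$ is~$(L',T')$-good.

At most~72 multiples of~$L$ in~$[0,2L']$ are not good. So~$[0,L'-L]$ contains a run of~$cL^3$ good multiples, and~\eqref{eq:strip} gives~$V(0,L',2T')\ge1-\delta$.

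Next, $[0,2L']$ is a concatenation of at most~$C$ intervals to which the second bound in~\eqref{eq:strip} applies, and at most~$CL$ single edges. By~\eqref{eq:H0} and~$T\le e^L$,
\[
H_0(0,2L',e^{2L})\ge\Big(\frac c{L^3T}\Big)^Cc^{CL}\ge e^{-CL}.
\]
There are~$\lfloor e^{L^2-2L}\rfloor$ independent attempts before time~$T'$, so~$H(0,2L',T')\ge1-\delta$. The same holds from right to left.

Define~$(L_0,T_0)=(L,T)$ and~$(L_{k+1},T_{k+1})=(L_k^4,e^{L_k^2})$. By Lemma~\ref{lem:cover} with~$\gamma=4$ and induction, a site fails to be~$(L_k,T_k)$-good with probability at most~$L_k^{-64}$. By the Borel--Cantelli lemma, in almost every environment all sites of~$[0,3L_{k+2}]$ are~$(L_k,T_k)$-good for all large~$k$.

Fix such an environment. By~\eqref{eq:strip}, with repeated attempts for the horizontal crossing, both of the following occur with probability at least~$1-e^{-L_k}$ for large~$k$:
\begin{itemize}
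\item $[L_{k+1},2L_{k+1}]\times[0,T_{k+1}]$ is crossed from bottom to top;
\item $[L_{k+1},2L_{k+2}]\times[T_{k+1}/2,T_{k+1}]$ is crossed from left to right.
\end{itemize}
Almost surely they occur for all large~$k$. Each horizontal crossing meets the vertical crossing with the same index, and afterwards the next one. Together they contain an infinite infection path.
\end{proof}

\section{Proof of Theorems~\ref{thm:down} and~\ref{thm:exp}}\label{s:down}

We first reduce extinction to an estimate at one scale. The reduction is a form of the multiscale analysis of~\cite{CK,K}. Put~$a=1/2$ if~$d\ge2$ and~$a=c_0/5$ if~$d=1$, and let
\[
\gamma=\lceil(d+1)/a\rceil,\qquad B=\gamma^3d,\qquad T(L)=\lceil\exp(L^a)\rceil .
\]
A point~$(x,t)$ \emph{escapes} at scale~$L$ if some infection path from it reaches distance~$L$ from~$x$, or reaches time~$t+T(L)$. This event depends only on~$\Lambda_L(x)\times[t,t+T(L)]$. Call~$x$ \emph{$L$-regular} if~$(x,0)$ escapes with probability at most~$T(L)^{-2}$.

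\begin{claim}\label{cl:multi}
If~$L$ is large and~$\mathbf P(0\text{ is not }L\text{-regular})\le L^{-B}$, then the process dies out in almost every environment.
\end{claim}

For~$d\ge2$ we also need a bound on the subcritical homogeneous process. Here~$s$ is the constant of Claim~\ref{cl:renorm}.

\begin{claim}\label{cl:sub}
Let~$d\ge2$. For all small~$\eta>0$ and all~$k$, we have~$\theta_k(\lambda_*-\eta)\le2\exp(-\eta^{4d/s}k)$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:down} for $d\ge2$]
We prove more: for every~$\kappa>0$ and all small~$\epsilon>0$,
\begin{equation}\label{eq:down}
\text{the process dies out at }(\lambda,\sigma)=(\lambda_*+\epsilon^{1+\kappa},\lambda_*-\epsilon).
\end{equation}
Take~$\eta,r$ as in~\eqref{eq:param}, and put~$m=\lceil\eta^{-8d/s}\rceil$ and~$L=m^{4d}$. By~\eqref{eq:rich}, with probability at least~$1-L^{-B}$ the box~$\Lambda_L$ and all the boxes~$\Lambda_m(y)$, $y\in\Lambda_L$, are rich. By Claim~\ref{cl:multi}, it is enough to show that~$0$ is then~$L$-regular.

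Let~$\Lambda_k(y)$ be one of these boxes. Apply Lemma~\ref{lem:AG} to it with~$o=y$, $h=1$, $u=2\eta$, and~$Z$ the set of sites at distance~$k$ from~$y$. When the infection reaches~$Z$, it meets a ghost mark before recovering with probability~$1/2$. So by~\eqref{eq:budget} and Claim~\ref{cl:sub}, the infection from~$(y,0)$ reaches distance~$k$ with probability at most
\begin{equation}\label{eq:space}
2\Theta(\lambda_*+\eta,\lambda_*-\epsilon)\le2\Theta(\lambda_*-\eta,\lambda_*-\eta)\le4e^{-k/\sqrt m}.
\end{equation}

In each unit of time, the process restricted to~$\Lambda_m(y)$ dies with probability at least~$e^{-Cm^d}$. Put~$t_0=\exp(m^{d+1})$. By~\eqref{eq:space} with~$k=m$, the infection from any~$y\in\Lambda_L$ is alive at time~$t_0$ with probability at most~$5e^{-\sqrt m}$. So the process on~$\Lambda_L$, from any initial state, dies by time~$t_0$ with probability at least~$1/2$. Now use~\eqref{eq:space} with~$k=L$, and note that~$T(L)\ge t_0^2$. We find that~$(0,0)$ escapes with probability at most
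\[
4e^{-L/\sqrt m}+2^{-\lfloor T(L)/t_0\rfloor}\le T(L)^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Claim~\ref{cl:up} and~\eqref{eq:down} give~$|\lambda_c(\lambda_*\pm\epsilon)-\lambda_*|\ge\epsilon^{1+\kappa}$ for small~$\epsilon$. Apply them again with the two kinds of edges exchanged, with~$1-\rho$ in place of~$\rho$, and with~$\epsilon'=\epsilon^{1/(1+\kappa)}$ in place of~$\epsilon$. This gives survival at~$(\lambda_*+\epsilon',\lambda_*-\epsilon)$ and extinction at~$(\lambda_*-\epsilon',\lambda_*+\epsilon)$. Hence~$|\lambda_c(\lambda_*\pm\epsilon)-\lambda_*|\le\epsilon'$. Finally, $\kappa>0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:down} for $d=1$]
Fix~$\sigma<\lambda_*$, first take~$\lambda=\lambda_*$, and let~$r,t,T$ be as in~\eqref{eq:1dparam}. With probability at least~$1-L^{-B}$, any~$r$ consecutive edges of~$[-L,L]$ include a special one. Fix such an environment and put~$p=V(-L,L,t)$.

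Tile~$\Z$ with copies of this interval joined by special edges, so that~$(-\infty,0]$ is a union of copies. The copies are crossed from bottom to top independently, each with probability~$p$. So~$\E R_t\ge-(2L+1)/p$ in the tiled environment. On the other hand, Lemma~\ref{lem:edge} gives~$\E R_t\le-c'r^{-6}t$. Hence~$p\le1/2$ for large~$L$.

Since~$T\le T(L)$, \eqref{eq:crit} and monotonicity show that~$(0,0)$ escapes with probability at most
\[
2^{-\lfloor L^{c_0/4}\rfloor}+C\exp(-cL^{c_0/2})\le\tfrac12T(L)^{-2}.
\]
Fix a large~$L$. The escape probability is continuous in~$\lambda$, and there are finitely many environments on~$[-L,L]$. So Claim~\ref{cl:multi} applies for some~$\lambda>\lambda_*$.
\end{proof}

The next argument is a continuous-time counterpart of a comparison of Vanneuville~\cite{Va} for Bernoulli percolation.

\begin{proof}[Proof of Claim~\ref{cl:sub}]
By (F1) and Claim~\ref{cl:renorm} with~$U=\Z^2$, there is no~$s$-record~$n\ge n_0$ at rate~$\lambda_*$. The maximum of~$(j+1)^s\theta_j$ over~$j\le k$ is attained at a record, so
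\begin{equation}\label{eq:poly}
\theta_k(\lambda_*)\le n_0^s(k+1)^{-s}.
\end{equation}

Put~$h=\eta^{4d/s}$. Let~$W^\xi$ be the set of sites ever infected by the critical process started from~$\xi$. For finite sets~$\xi\subseteq W$, define
\[
g(\xi,W)=\E\exp(-h|W\cup W^\xi|),\qquad\mu=1-g(\{0\},\{0\}).
\]
We have~$\mu\le\theta_k(\lambda_*)+h(2k+1)^d$ for every~$k$. With~$k=\lceil h^{-1/(2d)}\rceil$, \eqref{eq:poly} gives~$\mu\le C\eta^2$. So~$\lambda':=\lambda_*(1-\mu)^2\ge\lambda_*-\eta$ for small~$\eta$.

Fix a state~$(\xi,W)$. For each arrow from~$x\in\xi$ to~$y\notin\xi$, write~$g_+=g(\xi\cup\{y\},W\cup\{y\})$. For each~$x\in\xi$, write~$g_-=g(\xi\setminus\{x\},W)$. Since~$W^{A\cup\{y\}}=W^A\cup W^{\{y\}}$, Harris' inequality gives
\[
(1-\mu)g\le g_+\le g,\qquad(1-\mu)g_-\le g\le g_- .
\]
The function~$g$ is harmonic at rate~$\lambda_*$, that is, $\lambda_*\sum(g-g_+)=\sum(g_--g)$. At rate~$\lambda'$, the drift of~$1/g$ is therefore
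\[
\lambda'\sum\frac{g-g_+}{gg_+}-\sum\frac{g_--g}{gg_-}\le\frac{1-\mu}{g^2}\Big(\lambda_*\sum(g-g_+)-\sum(g_--g)\Big)=0 .
\]
So~$1/g$ is a non-negative supermartingale at rate~$\lambda'$. At extinction it equals~$e^{h|W_\infty|}$. Starting from the origin, we get~$\E e^{h|W_\infty|}\le(1-\mu)^{-1}\le2$. Reaching distance~$k$ requires~$|W_\infty|\ge k$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:multi}]
Put~$L'=L^\gamma$, $T=T(L)$ and~$T'=T(L')$. Suppose that the sites of~$\Lambda_{2L'}$ which are not~$L$-regular are covered by~$2\gamma$ boxes of radius~$4L$. We show that~$0$ is~$L'$-regular. This is enough. Indeed, by Lemma~\ref{lem:cover}, induction and the Borel--Cantelli lemma, almost surely each site is then~$L^{\gamma^k}$-regular for all large~$k$. Its survival probability is therefore zero.

\emph{Escape in time.} The infection from a regular site dies by time~$T$ with probability at least~$1-T^{-2}$. From any other site it does so with probability at least~$c$, and~$\Lambda_{L'}$ has at most~$CL^d$ such sites. By Harris' inequality, the process on~$\Lambda_{L'}$ started from all sites dies by time~$T$ with probability at least
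\[
(1-T^{-2})^{|\Lambda_{L'}|}\,c^{CL^d}\ge e^{-CL^d}.
\]
So it is alive at time~$T'$ with probability at most~$\exp(-e^{-CL^d}\lfloor T'/T\rfloor)$. Since~$T'\ge\exp(L^{d+1})$, this is at most~$\frac12(T')^{-2}$ for large~$L$.

\emph{Escape in space.} Partition space-time into \emph{cells}, each the product of a cube of side~$L$ and an interval~$[jT,(j+1)T)$. A point~$(y,t)$ of such a cell is an \emph{entry point} if~$y$ is~$L$-regular and either~$t=jT$ or an arrow arrives at~$y$ at time~$t$. A cell is \emph{active} if one of its entry points escapes at scale~$L$. By the Markov property, a cell is active with probability at most~$CL^dT\cdot T^{-2}$, which tends to zero as~$L\to\infty$. This event depends only on the cell and the cells touching it.

By the covering assumption, $\Lambda_{L'}$ contains an annulus~$\{k\le\|y\|_\infty\le k+w\}$ of regular sites, with~$k\ge1$ and~$w\ge cL'$. Consider an infection path from~$(0,0)$ that reaches distance~$L'$ by time~$T'$. It has a portion that enters the annulus by an arrow and stays in it until reaching radius~$k+w$. Follow this portion until it first reaches radius~$k+w-L$. It enters each cell that it visits at an entry point. That point escapes, because the path goes on for a further distance at least~$L$.

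Hence there is a self-avoiding path of at least~$cL'/L$ active cells, whose first cell meets~$\Lambda_{L'}\times[0,T']$. There are at most~$C^j$ paths of~$j$ cells from a given cell, and each contains~$cj$ cells whose states are independent. For large~$L$, the probability of escape in space is therefore at most
\[
C(L')^dT'e^{-cL'/L}\le\tfrac12(T')^{-2},
\]
where we used~$L'/L\ge(L')^{3/4}$ and~$a\le1/2$. Adding the two bounds completes the proof.
\end{proof}

\begin{remark}
Lemma~\ref{lem:AG} also shows that the homogeneous critical rate strictly decreases with the dimension; the lack of a proof of this was noted in~\cite{AR}. On~$\Z^{d+1}$, let the edges in the last direction be special, and let~$\lambda_*$ be the critical rate of~$\Z^d$. For small~$u>0$ there is survival at~$(\lambda_*+u,\lambda_*/2)$, hence at~$(\lambda_*-u,\lambda_*/2+2Ku)$, and hence at the homogeneous rate~$\lambda_*-u$.
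\end{remark}

\begin{remark}
One expects weak disorder to act through its mean, so that the curve~$\lambda_c$ has slope~$-\rho/(1-\rho)$ at~$\lambda_*$ in every dimension. We do not prove this. Theorem~\ref{thm:exp} identifies only the exponent, and only for~$d\ge2$. The loss comes from the constant~$K$ in Lemma~\ref{lem:AG}, which is governed by the largest gap between special edges and not by their density.
\end{remark}

\end{document}
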